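\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[c-vectors and Hilbert's tenth problem]{c-vectors, real roots and\\ Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{{\em cf.}\ }
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Var}{\opname{Var}}
\newcommand{\Cov}{\opname{Cov}}
\newcommand{\dist}{\opname{dist}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cplus}{\underline{\mathbf{c}}_+}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
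\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cw}{{\mathcal W}}

\begin{document}

\begin{abstract}
Let $Q$ be a quiver containing sufficiently many Euclidean subquivers attached to a tree. We show that no algorithm decides whether a system of homogeneous linear equations is satisfied by a $\mathbf{c}$-vector of $Q$, by a real Schur root, or by a real root. We deduce that the simplicity of Verma modules over the Kac--Moody algebra of $Q$ is undecidable. We also show that, for a connected acyclic quiver with at most double arrows, the additive first-order theory of the $\mathbf{c}$-vectors is decidable if and only if the quiver is Dynkin or Euclidean.
\end{abstract}

\maketitle

\section{Introduction}

The $\mathbf{c}$-vectors of a quiver $Q$ govern the coefficients of its cluster algebra, and much of what is known about them comes from viewing them as dimension vectors. Write $\cplus(Q)$ for the set of positive ones. Given a non degenerate potential $W$, write $\Phi^{re,Sch}(Q,W)$ for the set of \emph{real Schur roots}, that is, of dimension vectors of rigid indecomposable modules over the Jacobian algebra. Work of Nagao \cite{Nagao} shows that the first set is contained in the second. N\'ajera Ch\'avez proved that they are equal for acyclic quivers \cite{NC1}, \cf also \cite{ST}, and for cluster-finite quivers \cite{NC2}.

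One would like to go further and say which vectors these are. Nakanishi and Stella \cite{NS} listed them for all cluster-finite quivers. For a Euclidean quiver they form a finite set together with finitely many arithmetic progressions. Descriptions of this kind tell us, for each subspace $V\subseteq\Q^{Q_0}$, whether
\begin{equation}\label{question}
\cplus(Q)\cap V\neq\emptyset .
\end{equation}
In this note we prove that in general \emph{no algorithm decides \eqref{question}, even when $Q$ is fixed} (Theorem~\ref{main}). It is enough that $Q$ contain a certain number of Euclidean subquivers attached to a tree. This is the case for suitable trees, for the grid quivers of large Grassmannians, and for almost all quivers with many vertices and bounded multiplicities.

The theorem holds equally for real Schur roots and for real roots, so it has consequences outside cluster theory (Corollary~\ref{applications}). For a fixed Kac--Moody algebra and weights with coordinates in a fixed number field, one cannot decide whether a weight lies on a reflecting hyperplane. Nor can one decide whether a Verma module is simple: the criterion of Kac and Kazhdan \cite{KK} cannot be made effective. A single Euclidean subquiver already suffices to define multiplication from the $\mathbf{c}$-vectors, which gives a tame--wild dichotomy (Theorem~\ref{dichotomy}).

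Each Euclidean subquiver contributes a parabola of real Schur roots, and linear equations between integer points of parabolas can express any Diophantine equation. The difficulty is that the resulting subspace may contain many other real roots, for which we have no parametrization. We show that every such root determines a linear form on a polynomial ring that behaves like a probability distribution with bounded variances. We then choose the equations so that this distribution has to concentrate near a true solution.

The reduction of Diophantine equations to linear equations and squares goes back to Skolem. That affine Weyl groups move weights along paraboloids is also classical \cite[Chapter 6]{Kac}. Treating linear forms as moments is an idea from polynomial optimization \cite{Lasserre}. Hilbert's tenth problem has been used to show that linear conditions are undecidable for graph densities \cite{HN} and for flag vectors of polytopes \cite{Nevo}. The closest result on orbits that we know is due to Breuillard and Kocharyan \cite{BK}: one cannot decide whether an orbit of a matrix group, given as part of the input, meets a hyperplane. We know of no earlier result of this kind for $\mathbf{c}$-vectors or root systems.

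\section{Bouquets}

All quivers are finite and have no loops or $2$-cycles. Modules over path algebras and Jacobian algebras are finite dimensional over $\C$, and $\N$ contains $0$. Our references are \cite{Kac} for root systems, \cite{CBlectures} for Euclidean quivers and \cite{Davis} for Hilbert's tenth problem. From cluster theory we need two facts.
\begin{itemize}
\item For any $Q$ and any non degenerate $W$ we have $\cplus(Q)\subseteq\Phi^{re,Sch}(Q,W)$, see \cite[Section 8]{Nagao} and \cite{NC1}.
\item Equality holds if $Q$ is acyclic \cite{NC1}.
\end{itemize}
An acyclic quiver and its opposite have the same real Schur roots, so conventions about opposite quivers play no role below.

\begin{notation}
We denote by $\varepsilon_j$, $j\in Q_0$, the standard basis of $\Q^{Q_0}$ and by
\[
q(\alpha)=\sum_{j\in Q_0}\alpha_j^2-\sum_{j\to k}\alpha_j\alpha_k,\qquad
(\alpha,\alpha')=q(\alpha+\alpha')-q(\alpha)-q(\alpha')
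\]
the Tits form and its polarization. The \emph{roots} of $Q$ are those of the symmetric Kac--Moody algebra of its underlying graph. The set $\Delta^{re}(Q)$ of \emph{real roots} consists of the images of the $\varepsilon_j$ under the group generated by the reflections $s_j(\alpha)=\alpha-(\alpha,\varepsilon_j)\varepsilon_j$. Each root is positive or negative and has connected support. Real roots satisfy $q=1$ and the other roots satisfy $q\leq0$. The real Schur roots of an acyclic quiver are real roots.

A \emph{Euclidean} quiver is an acyclic orientation of a graph of type $\tilde A$, $\tilde D$ or $\tilde E$, the Kronecker quiver included. Its Tits form is positive semidefinite, with radical spanned by the minimal positive imaginary root $\delta$, all of whose entries are positive. Each of its positive real roots of non-zero defect is a real Schur root.
\end{notation}

\begin{definition}
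A \emph{bouquet with $N$ flowers} is an acyclic quiver $B$ together with a partition $B_0=H\sqcup E_1\sqcup\dots\sqcup E_N$ such that
\begin{itemize}
\item the full subquiver on $H$ is a tree;
\item the full subquiver on each \emph{flower} $E_i$ is Euclidean;
\item there are no arrows between different flowers;
\item for each $i$, exactly one vertex of $H$ has a neighbour in $E_i$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
There is an integer $N$ with the following property. Let $Q$ be a quiver containing a bouquet with $N$ flowers as a full subquiver, let $W$ be a non degenerate potential on $Q$, and let $\Psi$ be one of the sets
\[
\cplus(Q),\qquad \Phi^{re,Sch}(Q,W),\qquad \Delta^{re}(Q).
\]
Then no algorithm decides, given a subspace $V$ of $\Q^{Q_0}$, whether $V$ contains an element of $\Psi$.
\end{theorem}

Here $V$ is given by a basis or, equivalently, by linear equations with integer coefficients. We derive the theorem from two propositions. The first produces parabolas of real Schur roots and shows that the real roots in their span stay close to these parabolas.

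\begin{proposition}\label{parabolas}
Let $B$ be a bouquet with $N$ flowers which is a full subquiver of $Q$. There are integers $M,c\geq1$ and a linear map
\[
\iota:\Q\times\Q^N\times\Q^N\longrightarrow\Q^{B_0}\subseteq\Q^{Q_0}
\]
such that $\iota(b,u,v)$ has entry $b$ at each vertex of $H$ and the following hold.
\begin{enumerate}
\item[(a)] For all $n\in\N^N$, the vector $\iota(1,(n_i)_i,(n_i^2)_i)$ is a real Schur root of $B$.
\item[(b)] If a multiple of $\iota(1,u,v)$ is a real root of $Q$, then for all $i$ we have
\[
0\leq v_i-u_i^2\leq1\qquad\text{and}\qquad
\dist\bigl(u_i,\tfrac1M\Z\bigr)\leq c\,(v_i-u_i^2).
\]
\item[(c)] If $\iota(0,u,v)$ is a root of $Q$, then $(u_i,v_i)\neq(0,0)$ for exactly one $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=\sum_{h\in H}\varepsilon_h$. As $H$ is a tree, $q(\beta)=1$. For a vertex $j$ of a flower put $m_j=-(\beta,\varepsilon_j)\geq0$. Each flower has a vertex with $m_j>0$. Let $\delta_i$ be the minimal positive imaginary root of $E_i$, and let $p_i$ be a positive real root of $E_i$ of non-zero defect, for instance the dimension vector of an indecomposable projective. Then $p_i+n\delta_i$ is a real Schur root for each $n\in\N$.

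\emph{Step 1: the map $\iota$.} Let $A=\C B$ and let $\epsilon\in A$ be the sum of the idempotents of the vertices of $H$. A path that leaves $H$ can only come back at the vertex where it left, and $B$ is acyclic. Hence $\epsilon A\epsilon=\C H$. The restriction functor $Y\mapsto Y\epsilon$ has the fully faithful left adjoint
\[
-\otimes^{L}_{\C H}\epsilon A:\cd^b(\C H)\longrightarrow\cd^b(A).
\]
Let $X$ be the image under this functor of the exceptional $\C H$-module $X_0$ of dimension vector $\beta$. Then $X$ is exceptional, $X\epsilon\cong X_0$, and $\RHom(X,Y)=0$ for every module $Y$ supported on the flowers. Since $A$ is hereditary, an exceptional object is a shift of a module. So $X$ is a module, and $e=\dimv X$ is a real Schur root which agrees with $\beta$ on $H$. Put
\[
a_i=-(e,p_i)\in\Z,\qquad \ell_i=-(e,\delta_i)=-(\beta,\delta_i)>0,
\]
and define
\[
\iota(b,u,v)=b\,e+\sum_{i=1}^N\bigl((a_ib+\ell_iu_i)\,p_i+(a_iu_i+\ell_iv_i)\,\delta_i\bigr).
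\]
The vector $\iota(0,u,v)$ vanishes on $H$. It vanishes on $E_i$ if and only if $u_i=v_i=0$. Roots have connected support, so (c) holds.

\emph{Step 2: proof of \textup{(a)}.} If $X'$ and $Y$ are exceptional and $\RHom(X',Y)=0$, then the cone $X''$ of the evaluation map $\RHom(Y,X')\otimes Y\to X'$ is exceptional \cite{Bondal}. Its class is
\[
[X'']=[X']-([X'],[Y])\,[Y].
\]
Moreover, $\RHom(X'',Y')$ vanishes whenever $\RHom(X',Y')$ and $\RHom(Y,Y')$ do. Let $Y_i$ be the exceptional module of dimension vector $p_i+n_i\delta_i$. For $i\neq k$ we have $\RHom(Y_i,Y_k)=0$. Starting with $X$, we can therefore apply the construction with $Y_1,\dots,Y_N$ in turn. The result is an exceptional object of class
\begin{equation}\label{family}
e+\sum_{i=1}^N(a_i+\ell_in_i)(p_i+n_i\delta_i)=\iota(1,(n_i)_i,(n_i^2)_i).
\end{equation}
This class is positive on $H$, so it is a real Schur root.

\emph{Step 3: depths.} Consider a vector $\alpha=\beta+\sum_iy_i$ with $y_i\in\Q^{E_i}$. We call
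\[
\tau_i(\alpha)=-q(y_i)-(\beta,y_i)
\]
its \emph{depth} at the $i$-th flower. We have
\begin{equation}\label{sum}
q(\alpha)=1-\sum_{i=1}^N\tau_i(\alpha).
\end{equation}
The group $\cw_i$ generated by the $s_j$, $j\in E_i$, preserves $q$ and changes only the component $y_i$. Hence it preserves all the depths. We claim that there is a constant $c'$, depending only on $B$, such that
\begin{equation}\label{depth}
0\leq\tau_i(\alpha)\leq1\qquad\text{and}\qquad
\dist\bigl((\alpha,p_i),\Z\bigr)\leq c'\,\tau_i(\alpha)
\end{equation}
whenever a multiple $b\alpha$ is a real root.

We may assume $b>0$. The $\cw_i$-orbit of $b\alpha$ consists of real roots with entry $b$ on $H$, hence of positive roots. Choose $w\in\cw_i$ such that $w(b\alpha)$ has minimal height, and let $y$ be the component of $w\alpha$ on $E_i$. Then $y\geq0$, and minimality gives
\begin{equation}\label{antidominant}
(w\alpha,\varepsilon_j)=(y,\varepsilon_j)-m_j\leq0\qquad\text{for all }j\in E_i.
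\end{equation}
In particular $(w\alpha,y)\leq0$. Writing $y(j)$ for the entries of $y$, we obtain
\begin{equation}\label{lower}
\tau_i(\alpha)=\tau_i(w\alpha)=-\tfrac12(w\alpha,y)-\tfrac12(\beta,y)\geq\tfrac12\sum_{j\in E_i}m_j\,y(j)\geq0 .
\end{equation}
This holds for each $i$, and by \eqref{sum} the depths add up to $1-b^{-2}$. The first half of \eqref{depth} follows. Taking $\alpha=e$ and $b=1$, we also find $\tau_i(e)=0$ for all $i$.

By \eqref{antidominant}, the vector $y$ lies in the closed cone
\[
\{z\in\R^{E_i}: z\geq0,\ (z,\varepsilon_j)\leq0\text{ whenever }m_j=0\}.
\]
Suppose that $z$ lies in this cone and $\sum_jm_jz(j)=0$. Then $z$ is supported on the vertices with $m_j=0$, so $(z,z)\leq0$ and $z$ is a multiple of $\delta_i$. Since $z$ vanishes at some vertex, $z=0$. Thus the form $\sum_jm_jz(j)$ is positive on the non-zero elements of the cone. By compactness it is bounded below there by a positive multiple of a fixed norm. So \eqref{lower} yields $\|y\|\leq c_1\tau_i(\alpha)$, with $c_1$ depending only on $B$. Finally,
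\[
(\alpha,p_i)=(w\alpha,wp_i)=(\beta,wp_i)+(y,wp_i).
\]
The first summand is an integer. The form $q$ is positive semidefinite on $\R^{E_i}$ and $q(wp_i)=1$, so the Cauchy--Schwarz inequality bounds the second:
\[
|(y,wp_i)|\leq2\sqrt{q(y)}\leq c_2\|y\|,
\]
where again $c_2$ depends only on $B$. This proves \eqref{depth}.

\emph{Step 4: proof of \textup{(b)}.} Let $\alpha=\iota(1,u,v)$. The component of $\alpha-e$ on $E_i$ is $z=(a_i+\ell_iu_i)p_i+(a_iu_i+\ell_iv_i)\delta_i$. Therefore
\begin{align*}
\tau_i(\alpha)&=\tau_i(e)-q(z)-(e,z)\\
&=-(a_i+\ell_iu_i)^2+a_i(a_i+\ell_iu_i)+\ell_i(a_iu_i+\ell_iv_i)
=\ell_i^2\,(v_i-u_i^2),
\end{align*}
while $(\alpha,p_i)=a_i+2\ell_iu_i$. Now (b) follows from \eqref{depth}, with $M=2\ell_1\cdots\ell_N$ and any positive integer $c\geq c'\max_i\ell_i$.
\end{proof}

The inequalities in (b) do not force $u$ to be integral, nor $v_i$ to equal $u_i^2$, \cf Example~\ref{kronecker}. The second proposition shows that they are sufficient all the same, provided that we impose them on well chosen polynomials.

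\begin{definition}
Fix integers $m,D\geq1$ and let $\Q[T]=\Q[T_1,\dots,T_m]$. For a linear form $L:\Q[T]\to\Q$ with $L(1)=1$ we put
\[
\Cov(f,f')=L(ff')-L(f)L(f'),\qquad\Var(f)=\Cov(f,f).
\]
Let $F_0$ consist of the monomials of degree at most $D$ and of the sums of two such monomials, possibly equal. Let $s$ be the least integer with $2^s\geq2D+1$. For an integer $K\geq1$ put
\[
g_0=K+T_1^2+\dots+T_m^2,\qquad g_{k+1}=g_k^2,\qquad g=g_s .
\]
We denote by $F(K)$ the list formed by $g_0,\dots,g_{s+1}$ and by the polynomials
\[
f,\qquad f^2,\qquad fg,\qquad f+g,\qquad f^2+g^2\qquad\quad(f\in F_0).
\]
Its members have coefficients in $\N$, and its length depends only on $m$ and $D$.
\end{definition}

\begin{proposition}\label{moments}
Let $M,c\geq1$ be integers and let $P\in\Z[T]$ have degree at most $D$. Write $|P|$ for $1$ plus the sum of the absolute values of its coefficients, and put $K=8^{D+1}M^Dc\,|P|$. Suppose that a linear form $L:\Q[T]\to\Q$ satisfies
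\begin{enumerate}
\item[(i)] $L(1)=1$ and $L(P)=0$;
\item[(ii)] $0\leq\Var(f)\leq1$ for all $f$ in $F(K)$;
\item[(iii)] $\dist(L(T_j),\frac1M\Z)\leq c\Var(T_j)$ for $1\leq j\leq m$.
\end{enumerate}
Then $P$ has a zero in $(\frac1M\Z)^m$.
\end{proposition}

\begin{proof}
The identity
\begin{equation}\label{polar}
2\Cov(f,f')=\Var(f+f')-\Var(f)-\Var(f')
\end{equation}
shows that $|\Cov(f,f')|\leq1$ whenever $f$, $f'$ and $f+f'$ belong to $F(K)$. Put
\[
x_j=L(T_j),\qquad R=K+x_1^2+\dots+x_m^2,\qquad G=L(g).
\]
Then $R\geq K\geq1$ and $|x_j|\leq R$. The lower bounds in (ii) give $L(g_0)\geq R$ and $L(g_{k+1})\geq L(g_k)^2$ for $k\leq s$. Hence
\begin{equation}\label{G}
G\geq R^{2D+1}\geq KR^{2D}.
\end{equation}
For a monomial $\mu$ of degree less than $D$ we have $|L(T_j\mu)|\leq R\,|L(\mu)|+1$. By induction,
\begin{equation}\label{size}
|L(\mu)|\leq(2R)^{\deg\mu}\qquad\text{if }\deg\mu\leq D .
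\end{equation}

We now use the size of $G$ to show that the members of $F_0$ have very small variance. Let $f\in F_0$. The bounds on $\Cov(f^2,g^2)$, $\Var(fg)$ and $\Cov(f,g)$ give, in this order,
\[
L(f^2)L(g^2)\leq L(f^2g^2)+1\leq L(fg)^2+2\leq\bigl(|L(f)|\,G+1\bigr)^2+2 .
\]
The left hand side is at least $(\Var(f)+L(f)^2)\,G^2$. It follows that $\Var(f)\,G^2\leq2|L(f)|\,G+3$. By \eqref{size} we have $|L(f)|\leq2(2R)^D$, so
\begin{equation}\label{small}
0\leq\Var(f)\leq\eta\quad\text{for all }f\in F_0,\qquad\text{where }\eta=7\,(2R)^D/G .
\end{equation}
From \eqref{G} and the choice of $K$ we get
\begin{equation}\label{eta}
|P|\,c\,\eta\,(4R)^D\leq\frac{7\cdot8^D\,c\,|P|}{K}<M^{-D}.
\end{equation}
In particular $c\eta\leq1$.

By (iii) and \eqref{small} there is $t\in(\frac1M\Z)^m$ with $|x_j-t_j|\leq c\eta$ for all $j$. Then $|t_j|\leq2R$. We claim that
\[
|L(\mu)-\mu(t)|\leq c\,\eta\,(4R)^{d}
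\]
for each monomial $\mu$ of degree $d\leq D$. This is clear for $d=0$. Suppose that it holds for $\mu$ and that $d<D$. By \eqref{polar} and \eqref{small} we have $|\Cov(T_j,\mu)|\leq\eta$. Thus
\[
L(T_j\mu)-t_j\mu(t)=\Cov(T_j,\mu)+(x_j-t_j)L(\mu)+t_j\bigl(L(\mu)-\mu(t)\bigr)
\]
has absolute value at most
\[
\eta+c\,\eta\,(2R)^d+2R\,c\,\eta\,(4R)^d\leq c\,\eta\,(4R)^{d+1},
\]
which proves the claim. Summing over the monomials of $P$ and using \eqref{eta}, we obtain $|P(t)|=|P(t)-L(P)|<M^{-D}$. Since $M^DP(t)$ is an integer, $P(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Davis}, there is a polynomial $U\in\Z[T_0,T_1,\dots,T_m]$ such that the set
\[
\mathcal U=\{k\in\N: U(k,t)=0\text{ for some }t\in\N^m\}
\]
is not recursive. After replacing each of $T_1,\dots,T_m$ by a sum of four squares of new variables, we may assume that $U$ is even in each variable other than $T_0$. Then $\mathcal U$ does not change if we allow $t\in\Z^m$. Let $D$ be the degree of $U$ and let $N$ be twice the length of the lists $F(K)$. These numbers do not depend on $Q$.

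Let $B\subseteq Q$ be a bouquet with $N$ flowers, and let $\iota$, $M$, $c$ be as in Proposition~\ref{parabolas}. Given $P\in\Z[T]$ of degree at most $D$, take $K$ as in Proposition~\ref{moments}. Let $f_1,\dots,f_N$ be the list $F(K)$ written twice, and put
\[
V_P=\bigl\{\iota\bigl(L(1),(L(f_i))_i,(L(f_i^2))_i\bigr):\ L:\Q[T]\to\Q\text{ linear},\ L(P)=0\bigr\}.
\]
This is a subspace of $\Q^{B_0}$. Its definition involves finitely many polynomials, so a basis can be computed from $P$ by linear algebra. It has the following properties.
\begin{enumerate}
\item[(1)] \emph{No root in $V_P$ vanishes on $H$.} Indeed, each pair $(L(f_i),L(f_i^2))$ occurs twice, so this follows from Proposition~\ref{parabolas}(c).
\item[(2)] \emph{If $P$ has a zero $t\in\N^m$, then $V_P$ contains a real Schur root of $B$ with entry $1$ on $H$.} Take for $L$ the evaluation at $t$ and apply Proposition~\ref{parabolas}(a) with $n_i=f_i(t)$.
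\item[(3)] \emph{If $V_P$ contains a real root of $Q$, then $P$ has a zero in $(\frac1M\Z)^m$.} Let $L$ be a form defining this root. By (1) we have $L(1)\neq0$. By Proposition~\ref{parabolas}(b), the form $L/L(1)$ satisfies the hypotheses of Proposition~\ref{moments}.
\end{enumerate}
We deduce the following statement.
\begin{enumerate}
\item[($*$)] \emph{There is no algorithm which halts on every $P$, answers ``yes'' if $V_P$ contains a real Schur root of $B$ with entry $1$ on $H$, and answers ``no'' if $V_P$ contains no real root of $Q$.}
\end{enumerate}
Suppose there is one. Given $k\in\N$, run it on the finitely many polynomials
\[
P_r(T)=U(k,r+MT),\qquad r\in\{0,\dots,M-1\}^m .
\]
If $k\in\mathcal U$, then some $P_r$ has a zero in $\N^m$, and by (2) we receive the answer ``yes''. Conversely, if we receive ``yes'' for $P_r$, then by (3) this polynomial has a zero $t\in(\frac1M\Z)^m$. Then $r+Mt\in\Z^m$, so $k\in\mathcal U$. Thus $\mathcal U$ is recursive, a contradiction.

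It remains to see that an algorithm as in the theorem would contradict ($*$). For $\Psi=\Delta^{re}(Q)$ this is immediate. For the other two sets, it suffices to check that their elements supported on $B$ are exactly the real Schur roots of $B$. Each real Schur root of $B$ is a $\mathbf{c}$-vector of $B$. Performing the same mutations in $Q$ shows that it lies in $\cplus(Q)$, and hence in $\Phi^{re,Sch}(Q,W)$. On the other hand, $B$ is full and acyclic, so each path occurring in a cyclic derivative of $W$ has a vertex outside $B$. The modules over the Jacobian algebra which are supported on $B$ are therefore the $\C B$-modules, and they form a subcategory closed under extensions. So an element of $\Phi^{re,Sch}(Q,W)$ supported on $B$ is a real Schur root of $B$.
\end{proof}

For the next statement, let $\mathfrak g$ be the Kac--Moody algebra of the underlying graph of $Q$. We specify a weight of $\mathfrak g$ by its values on the simple coroots; the properties below depend only on these values. We regard $\lambda\in\C^{Q_0}$ as the linear form $\lambda(\alpha)=\sum_j\lambda_j\alpha_j$. We write $\Pi^\lambda$ for the deformed preprojective algebra of $Q$. A finite dimensional simple $\Pi^\lambda$-module is called \emph{rigid} if it is the only simple module with its dimension vector.

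\begin{corollary}\label{applications}
Let $Q$ be as in Theorem~\ref{main}, with $n$ vertices, and let $\xi=2^{1/(n+1)}$. For each of the following questions, no algorithm answers it for all $\lambda\in\Q(\xi)^{Q_0}$.
\begin{enumerate}
\item[(a)] Is the weight $\lambda$ fixed by a reflection of the Weyl group?
\item[(b)] Is the integral Weyl group of $\lambda$ trivial?
\item[(c)] Is the Verma module over $\mathfrak g$ with highest weight $\lambda$ simple?
\item[(d)] Does $\Pi^\lambda$ have a rigid simple module?
\end{enumerate}
If $Q$ is acyclic, then no algorithm decides whether a given subspace contains the denominator vector of a cluster variable.
\end{corollary}

\begin{proof}
In each case we show that an algorithm would contradict ($*$). Write $V_P$ as the common kernel of rational linear forms $\varphi_1,\dots,\varphi_n$, and put $\lambda_P=\sum_{k=1}^n\xi^k\varphi_k$. The numbers $1,\xi,\dots,\xi^n$ are linearly independent over $\Q$. So for $\alpha\in\Z^{Q_0}$ we have
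\[
\lambda_P(\alpha)\in\Q\iff\lambda_P(\alpha)=0\iff\alpha\in V_P .
\]

The reflection in a real root $\alpha$ fixes $\lambda$ if and only if $\lambda(\alpha)=0$. The integral Weyl group is generated by the reflections with $\lambda(\alpha)\in\Z$. Taking $\lambda=\lambda_P$ settles (a) and (b).

By \cite{KK}, the Verma module with highest weight $\lambda$ fails to be simple if and only if
\[
2(\lambda+\rho)(\alpha)=k\,(\alpha,\alpha)
\]
for some positive root $\alpha$ and some integer $k\geq1$, where $\rho=(1,\dots,1)$. Choose $h\in H$ and define $\lambda$ by $(\lambda+\rho)(\alpha)=\lambda_P(\alpha)+\alpha_h$. If the equation holds, then $\alpha\in V_P$. By property (1) we have $\alpha_h>0$, so $(\alpha,\alpha)>0$ and $\alpha$ is real. Conversely, a positive real root $\alpha\in V_P$ satisfies the equation with $k=\alpha_h\geq1$. So this Verma module is simple if and only if $V_P$ contains no real root, which settles (c).

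By \cite[Theorem 1.2]{CBmoment}, a vector $\alpha$ is the dimension vector of a simple $\Pi^\lambda$-module if and only if it is a positive root, $\lambda(\alpha)=0$, and
\[
1-q(\alpha)>\sum_k\bigl(1-q(\gamma_k)\bigr)
\]
for each decomposition $\alpha=\sum_k\gamma_k$ into at least two positive roots with $\lambda(\gamma_k)=0$. By the discussion following that theorem, the simple module is unique if and only if $\alpha$ is real. Thus a rigid simple $\Pi^{\lambda_P}$-module yields a real root in $V_P$. Conversely, by property (1), a real root in $V_P$ with entry $1$ on $H$ has no decomposition as above. It is therefore the dimension vector of a rigid simple module. This settles (d).

Finally, for acyclic $Q$ the denominator vectors are the real Schur roots and the vectors $-\varepsilon_j$ \cite{CK}. All of these are real roots, so ($*$) applies.
\end{proof}

If we allow quantifiers, one flower is enough. We call the first-order theory of the structure $(\Z,+,<,\cplus(Q))$ the \emph{additive theory} of the $\mathbf{c}$-vectors of $Q$.

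\begin{theorem}\label{dichotomy}
Let $Q$ be a connected acyclic quiver with at most two arrows between any two vertices. If $Q$ is Dynkin or Euclidean, then the additive theory of its $\mathbf{c}$-vectors is decidable. Otherwise, multiplication is definable in $(\Z,+,<,\cplus(Q))$ and the theory is undecidable.
\end{theorem}

\begin{proof}
In the Dynkin case $\cplus(Q)$ is finite. In the Euclidean case it consists of finitely many roots of defect zero and finitely many progressions $\alpha+\N\delta$. In both cases it is definable in $(\Z,+,<)$, whose theory is decidable by Presburger's theorem.

In the remaining cases, $Q$ has a proper full Euclidean subquiver. Indeed, we can take a double arrow if there is one, a chordless cycle if the graph is simple but not a tree, and a minimal non Dynkin subtree otherwise. Adding an adjacent vertex gives a bouquet with one flower. In the notation of Proposition~\ref{parabolas}, with the index $i$ omitted, we have
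\[
q\bigl(e+(a+\ell n)p+k\delta\bigr)=1+\ell\bigl(n(a+\ell n)-k\bigr).
\]
Together with \eqref{family}, this shows that for $n\in\N$ and $k\in\Z$
\[
e+(a+\ell n)p+k\delta\in\cplus(Q)\iff k=an+\ell n^2 .
\]
So the squaring function is definable, and hence so is multiplication. The theory of $(\Z,+,\cdot,<)$ is undecidable.
\end{proof}

\begin{remark}
For acyclic $Q$, one can decide whether a single given vector is a real Schur root \cite{Schofield}, so $\cplus(Q)$ is a recursive set. Theorem~\ref{main} then says that the height of the smallest $\mathbf{c}$-vector in $V$ has no computable bound in terms of $V$. We do not know whether $\cplus(Q)$ is recursive for every quiver $Q$. Our proof also leaves open the case where $V$ is a rational hyperplane.
\end{remark}

\section{Examples}

The first example shows why Proposition~\ref{moments} is needed. The others indicate which quivers Theorem~\ref{main} covers. We have not tried to make $N$ small.

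\begin{example}(Kronecker flowers)\label{kronecker}
Let $H=\{0\}$ and attach to it $N$ copies of the Kronecker quiver, each in the form
\[
0\longrightarrow i\rightrightarrows i' .
\]
Passing to the opposite quiver if necessary, we can take $e=\varepsilon_0$ and $p_i=\varepsilon_i$, so that $a_i=\ell_i=1$. The $\mathbf{c}$-vectors \eqref{family} have entries
\[
\alpha_0=1,\qquad\alpha_i=(n_i+1)^2,\qquad\alpha_{i'}=n_i(n_i+1).
\]
For $N=1$ and $n_1=1$ we get $(1,4,2)$, which is a real Schur root for either orientation of the arrow at $0$. The reflection functor at $0$ shows that $(3,4,2)=\iota(3,-1,3)$ is one too. It lies on the plane $\{\iota(b,u,v):3u+b=0\}$. This plane is the direct translation of the equation $3n+1=0$, which has no integer solution. So the direct translation of an unsolvable equation can contain $\mathbf{c}$-vectors.
\end{example}

\begin{example}(Trees and Grassmannians)\label{grid}
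In the square lattice $\Z^2$, let
\begin{align*}
H&=\{(x,0):0\leq x\leq4N\},\\
E_i&=\{(4i,1),(4i,2),(4i,3),(4i-1,2),(4i+1,2)\},\qquad1\leq i\leq N .
\end{align*}
The induced graph is a tree, and each of its orientations is a bouquet with $N$ flowers of type $\tilde D_4$. So Theorem~\ref{main} and Corollary~\ref{applications} hold for a simply laced tree. They also hold for every orientation of a square grid with four rows and at least $4N+2$ columns. Such a grid is the mutable part of a seed of the Grassmannian $\mathrm{Gr}(5,n)$ for all large $n$, \cf \cite{Scott}.
\end{example}

\begin{example}(Random quivers)
Fix $k\geq1$. Choose uniformly a quiver on $n$ labelled vertices with at most $k$ arrows between any two of them. Split the vertices into disjoint blocks of the size of the tree in Example~\ref{grid}. Each block carries an orientation of that tree with a fixed positive probability, independently of the other blocks. Hence the probability that \eqref{question} is undecidable for the chosen quiver tends to $1$ as $n$ grows.
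\end{example}

\begin{example}(Hyperbolic type)
Wildness alone does not imply the conclusion of Theorem~\ref{main}. If the graph of $Q$ is Dynkin, Euclidean or hyperbolic, then its real roots are exactly the integer vectors with $q=1$ \cite[Proposition 5.10]{Kac}. Deciding whether $V$ contains one amounts to solving a single quadratic equation in the lattice $V\cap\Z^{Q_0}$. This can be done by Siegel's algorithm \cite{Siegel}. For instance, the problem for real roots is decidable in type $E_{10}$, although by Theorem~\ref{dichotomy} the $\mathbf{c}$-vectors of this type already define multiplication.
\end{example}

\end{document}
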